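\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\SC}{\mathcal C}
\newcommand{\SF}{\mathcal F}
\newcommand{\SK}{\mathcal K}
\newcommand{\SP}{\mathcal P}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\crs}{\operatorname{cr}}

\begin{document}

\title[When do higher-order Alexander invariants determine concordance?]
{The knots whose concordance class is determined by higher-order Alexander invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

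\begin{abstract}
The slicing theorems of Freedman and of Friedl and Teichner give two classes of knots whose topological concordance class can be read from a solvable quotient of the knot group. We prove that there are no others. Let $K$ be any knot outside these two classes, with group $G$, and let $n\geq1$. We construct knots $K_1,K_2,\dots$ that share with $K$ the quotient $G/G^{(n+1)}$ and the Alexander modules and Seifert presentations of order less than $n$, such that the differences $K_i-K$ bound smooth gropes of height $n+2$ and are linearly independent in $\SF_{(n)}/\SF_{(n.5)}$.

For $n\geq2$, Cochran and Kim obtained pairwise distinct classes when the Alexander polynomial has degree greater than two, and Kim obtained independent classes when in addition $K$ is slice. We also determine exactly when the zero surgeries on such a family can be taken pairwise distinct up to $(n.5)$-solvequivalence.
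\end{abstract}

\maketitle

\section{Introduction}

Let $\SC$ be the group of oriented knots in $S^3$ up to topological, locally flat concordance. For a knot $K$ we write $E_K$ for the exterior, $M_K$ for the zero surgery and $\Delta_K$ for the Alexander polynomial, and we put $G_K=\pi_1(E_K)$ and $P_K=\pi_1(M_K)$. The derived series of a group is given by $G^{(0)}=G$ and $G^{(m+1)}=[G^{(m)},G^{(m)}]$. Say that $K$ and $K'$ have \emph{the same $m$-th derived quotient} if some isomorphism $G_{K'}/G_{K'}^{(m)}\to G_K/G_K^{(m)}$ preserves the meridian and the longitude. The $(n+1)$-st derived quotient determines Cochran's higher-order Alexander modules \cite{C} of orders $0,\dots,n-1$.

In two situations a derived quotient is known to force the concordance class. Freedman proved that $K$ is slice if $\Delta_K=1$ \cite{FQ}. Friedl and Teichner proved that $K$ is slice if $P_K$ maps onto the Baumslag--Solitar group $BS(1,2)=\Z[\frac12]\rtimes\Z$ and the homology of the corresponding cover satisfies a vanishing condition \cite{FT}. We call a knot \emph{exceptional} if one of these two theorems applies to it. Equivalently, $K$ is exceptional if it bounds a homotopy ribbon disc whose complement has group $\Z$ or $BS(1,2)$; see Theorem~\ref{thm:FT}. An exceptional knot has Alexander polynomial $1$ or $(t-2)(2t-1)$.

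Results in the opposite direction are measured by the solvable filtration
\[
\cdots\subset\SF_{(n.5)}\subset\SF_{(n)}\subset\cdots\subset\SF_{(0.5)}\subset\SF_{(0)}\subset\SC
\]
of Cochran, Orr and Teichner \cite{COT1}. Extending work of Livingston \cite{Li}, Kim showed that a Seifert form with $\Delta\neq1$ never determines a concordance class \cite{K1}. Linearly independent families with a fixed Seifert form appear in \cite{K2} and \cite[Corollary A.5]{ChK2}. Building on work of Cochran and Teichner \cite{CT}, Cochran and Kim proved the higher-order version \cite[Theorem 5.1]{CK}. If $\deg\Delta_K>2$, then for each $n$ there are infinitely many knots $K_i$ with the same $(n+1)$-st derived quotient as $K$ whose pairwise differences have infinite order in $\SF_{(n)}/\SF_{(n.5)}$. Kim later showed that the $K_i$ can be chosen linearly independent when $K$ is slice and $\deg\Delta_K>2$ \cite[Theorem 1.1]{K3}.

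Both of these papers observe that the degree hypothesis cannot simply be dropped, because of the Friedl--Teichner knots. This leaves the remaining knots with quadratic Alexander polynomial, beginning with the trefoil. The iterated doubles of Cochran, Harvey and Leidy \cite{CHL} give families based on certain knots of this kind, but those knots are specially built and depend on $n$.

We settle the question for all knots. One more class enters the answer. Call $K$ \emph{toral} if $\Delta_K$ is $t^2-t+1$ or $t^2-3t+1$ and $P_K^{(2)}=P_K^{(3)}$. The trefoil and the figure-eight knot are toral, since their zero surgeries are torus bundles. No toral knot is exceptional. Solvequivalence, a relation between zero surgeries introduced in \cite{CK}, is recalled in Section~\ref{sec:cylinders}. All gropes are symmetric and framed, as in \cite{CT}.

\begin{thm}[{\bf Main Theorem}]\label{thm:main}
Let $n\geq1$ and let $K$ be a knot that is not exceptional. (For $n=1$ it is enough that $\Delta_K\neq1$.) Then there are knots $K_0=K,K_1,K_2,\dots$ with the following properties.
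\begin{itemize}
\item[(1)] Each $K_i$ is joined to $K$ by a smoothly embedded annular grope of height $n+2$ in $S^3\times[0,1]$. In particular $K_i-K\in\SF_{(n)}$.
\item[(2)] The classes $K_i-K$, $i\geq1$, are linearly independent in $\SF_{(n)}/\SF_{(n.5)}$. In particular no nontrivial combination of them bounds a grope of height $n+2.5$.
\item[(3)] Each $K_i$ has the same $(n+1)$-st derived quotient as $K$, and hence the same integral Alexander modules of orders $0,\dots,n-1$.
\item[(4)] The $K_i$, $i\geq0$, have Seifert surfaces whose Seifert presentations of orders $0,\dots,n-1$ agree. In particular they have a common Seifert matrix.
\item[(5)] If $n=1$ or $K$ is not toral, then $K_i$ and $K_j$ are not $(n.5)$-solvequivalent for $i\neq j$.
\item[(6)] The invariants $s$ of \cite{Ra} and $\tau$ of \cite{OS} are constant on $\{K_i\mid i\geq1\}$.
\end{itemize}
\end{thm}

Each hypothesis is necessary, for every knot that it excludes.

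\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(a)] If $K$ is exceptional, then so is every knot with the same third derived quotient. If $\Delta_K=1$, the second derived quotient suffices.
\item[(b)] If $K$ is toral, then every infinite sequence of knots with the same third derived quotient as $K$ has two terms that are $h$-solvequivalent for all $h$.
\end{itemize}
\end{thm}

Part (a) is the argument of \cite[Proposition 5.10]{CK} and is included for completeness. With the Main Theorem it gives the following dichotomy. An analogous statement for the classical Alexander invariants of links is due to Cha, Friedl and Powell \cite{CFP}.

\begin{cor}\label{cor:dichotomy}
The following are equivalent for a knot $K$.
\begin{itemize}
\item[(i)] $K$ is exceptional.
\item[(ii)] Every knot with the same third derived quotient as $K$ is concordant to $K$.
\item[(iii)] For some $m$, the knots with the same $m$-th derived quotient as $K$ generate a subgroup of finite rank in $\SC$.
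\end{itemize}
\end{cor}

The toral case also shows that the converse of \cite[Proposition 2.7]{CK}, left open there, is false. Indeed, Theorem~\ref{thm:main} for the trefoil with $n=2$ and Theorem~\ref{thm:sharp}(b) give two knots that are $h$-solvequivalent for all $h$, although their difference is not $(2.5)$-solvable.

As in \cite{CT,CK,K3}, the $K_i$ are obtained by infecting $K$ along finitely many curves in $G_K^{(n)}$. The difficulty is to choose these curves in advance so that one of them survives to the correct depth in \emph{every} relevant $4$-manifold. The earlier papers do this by counting dimensions in a localized Alexander module of $M_K$. For a genus one knot that module is zero beyond the classical order. We use three ingredients in its place.

First, for quadratic $\Delta_K$ we show that the unlocalized Blanchfield forms of the metabelian covers of $M_K$ are nonzero unless $K$ is exceptional or toral. Second, for toral knots we work in $E_K$ and show that the longitude survives. Third, we show that once a curve $\eta$ survives, so does one of finitely many commutators $[\eta,x\eta x^{-1}]$. Commutators of this shape occur in \cite{CT,CK}, but here a short fixed point argument replaces the theory of algebraic $n$-solutions. To obtain linear independence we follow Cha \cite{Ch1} and Kim \cite{K3} in assigning a prime to each member of the family and using signatures over amenable groups with torsion.

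Section~\ref{sec:cylinders} recalls $n$-cylinders and the Friedl--Teichner criterion. Section~\ref{sec:homology} treats twisted homology and linking forms, and Section~\ref{sec:rho} collects the facts about $\rho$-invariants that we need. Section~\ref{sec:main} proves the results above, assuming the existence of the curves (Theorem~\ref{thm:axes}). Sections~\ref{sec:metabelian} and~\ref{sec:axes}, which do not depend on Sections~\ref{sec:rho} and~\ref{sec:main}, construct them.

\section{$n$-cylinders and exceptional knots}\label{sec:cylinders}

Manifolds are oriented, and homology has integer coefficients unless others are shown. The letter $k$ always denotes $\Q$ or a prime field $\F_p$. The rational derived series of a group $\pi$ is defined by $\pi_r^{(0)}=\pi$ and
\[
\pi_r^{(j+1)}=\Ker\bigl(\pi_r^{(j)}\to H_1(\pi_r^{(j)};\Q)\bigr).
\]
We have $\pi^{(j)}\subset\pi_r^{(j)}$, and $\pi/\pi_r^{(j)}$ is poly-(torsion-free abelian), or PTFA.

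\begin{defn}[{\cite[Section 2]{CK}}]\label{def:cylinder}
Let $W$ be a compact connected spin $4$-manifold with nonempty boundary, such that $H_1(W)\cong\Z$ and the inclusion of each boundary component is an isomorphism on $H_1$. Put $\pi=\pi_1(W)$. Then $W$ is an \emph{$n$-cylinder} if the cokernel of $H_2(\partial W)\to H_2(W)$ has rank $2g$ and there are classes
\[
u_1,\dots,u_g,v_1,\dots,v_g\in H_2(W;\Z[\pi/\pi^{(n)}])
\]
such that the equivariant intersection and self-intersection forms vanish on the span of the $u_i$, and $u_i\cdot v_j=\delta_{ij}$. It is an \emph{$(n.5)$-cylinder} if moreover the $u_i$ lift to classes over $\Z[\pi/\pi^{(n+1)}]$ on whose span both forms vanish.
\end{defn}

An $h$-cylinder with connected boundary is an \emph{$h$-solution}, and $K\in\SF_{(h)}$ means that $M_K$ bounds one. Knots $K,K'$ are \emph{$h$-solvequivalent} if $M_K\sqcup-M_{K'}$ bounds an $h$-cylinder. A knot that bounds a grope of height $h+2$ in $B^4$ lies in $\SF_{(h)}$ \cite[Theorem 8.11]{COT1}.

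An $h$-cylinder is an $h'$-cylinder for $h'\leq h$. The homology cobordism of zero surgeries given by a concordance is an $h$-cylinder for all $h$. Gluing two $n$-cylinders along one boundary component gives an $n$-cylinder if some boundary remains, by the Mayer--Vietoris argument of \cite[Proposition 2.6]{CK}.

The intersection matrix of the $u_i,v_i$ has the form $\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$, so it is invertible. If $W$ has $b$ boundary components, then duality gives $b_2(W)=2g+b-1$ and $b_3(W)=b-1$. Hence
\begin{equation}\label{eq:euler}
\chi(W)=2g.
\end{equation}
If $b=1$, then $H_3(W;k)\cong H^1(W,\partial W;k)=0$, and so the images of the $u_i,v_i$ form a basis of $H_2(W;k)$.

By an \emph{$n$-cylinder over $K$} we mean an $n$-cylinder $W$ together with an embedding $E_K\subset\partial W$ under which the meridian generates $H_1(W)$. For instance, an $n$-cylinder with a boundary component $M_K$ or $M_{K\#L}$ is an $n$-cylinder over $K$.

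Recall that a locally flat slice disc $D$ for $K$ is \emph{homotopy ribbon} if $G_K$ maps onto $\pi_1(B^4\setminus D)$.

\begin{thm}[{\cite{FQ}, \cite[Theorem 1.3 and Section 5]{FT}}]\label{thm:FT}
A knot $K$ bounds a homotopy ribbon disc with group $\Z$ if and only if $\Delta_K=1$. It bounds one with group $H=BS(1,2)$ if and only if there is an epimorphism $P_K\to H$ for which
\[
\Ext^1_{\Z H}\bigl(H_1(M_K;\Z H),\Z H\bigr)=0.
\]
This last condition can be replaced by the vanishing of the Blanchfield form on $H_1(M_K;\Z H)$.
\end{thm}

The Blanchfield form is defined in the next section.

\section{Homology of an $n$-cylinder and linking in its boundary}\label{sec:homology}

Let $\Gamma$ be a PTFA group. Then $k\Gamma$ is an Ore domain, and we write $\SK$ for its skew field of fractions. For a normal subgroup $B\subset\Gamma$, let $R_B\subset\SK$ be the Ore localization of $k\Gamma$ at $kB\setminus\{0\}$. It is invariant under the involution of $\SK$, and $R_B=\KK_B\otimes_{kB}k\Gamma$, where $\KK_B$ is the skew field of fractions of $kB$. See \cite{COT1,C,Ch1}. We use left modules.

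Strebel's theorem \cite{Str} says that a homomorphism of free $k\Gamma$-modules, of any rank, is injective if it becomes injective after applying $k\otimes_{k\Gamma}-$. In particular, the rank over $\SK$ of a matrix over $k\Gamma$ is at least the rank of its augmentation.

\begin{lem}[{cf.\ \cite[Proposition 2.11]{COT1}}]\label{lem:acyclic}
Let $X$ be a finite connected complex with $H_1(X)\cong\Z$. Suppose that $\pi_1(X)\to\Gamma$ is nontrivial on a loop $\mu$ generating $H_1(X)$. Then $H_0(X;\SK)=H_1(X;\SK)=0$.
\end{lem}

\begin{proof}
For $i\leq1$ we have $H_i(X,\mu;k)=0$, so $H_i(X,\mu;\SK)=0$ by the rank inequality. The circle $\mu$ is $\SK$-acyclic.
\end{proof}

The next argument is the one that Cochran uses to bound the degrees of higher-order Alexander polynomials \cite{C}. We need it for covers other than the infinite cyclic one.

\begin{lem}\label{lem:rank}
Let $X$ be a connected complex with a homomorphism $\pi_1(X)\to\Gamma$, and let $X'$ be the connected cover corresponding to the preimage of $B$. Suppose that $X'$ is homotopy equivalent to a $2$-complex, that $H_2(X';k)=0$, and that $\dim_kH_1(X';k)\geq b$. Then $\dim_{\KK_B}H_1(X;R_B)\geq b-1$.
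\end{lem}

\begin{proof}
The group $H_1(X;R_B)$ is the first homology of the $\Gamma/B$-cover of $X$ with coefficients in $\KK_B$, so it contains $H_1(X';\KK_B)$ as a summand. Replace $X'$ by a $2$-complex containing a wedge $Y$ of $b$ circles that are independent in $H_1(X';k)$. Then $H_2(X',Y;k)=0$, so the boundary map on $C_2(X',Y;k)$ is injective. By Strebel's theorem and flatness it is injective over $\KK_B$. Thus $H_1(Y;\KK_B)$, which has dimension at least $b-1$, injects into $H_1(X';\KK_B)$.
\end{proof}

Now let $X$ be $E_K$ or $M_K$, with a homomorphism $\pi_1(X)\to\Gamma$ that is nontrivial on the meridian. By Lemma~\ref{lem:acyclic}, duality and $\chi(X)=0$, the space $X$ is $\SK$-acyclic. Let $R$ be one of the rings $R_B$, which include $k\Gamma$, or let $R=\Z\Gamma$ and $k=\Q$. Poincar\'e duality and the inverse of the Bockstein give a map
\begin{equation}\label{eq:beta}
\beta\colon H_1(X;R)\to H_1(X,\partial X;R)\cong H^2(X;R)\cong H^1(X;\SK/R).
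\end{equation}
The \emph{Blanchfield form} \cite{COT1,Le,CHL} is $\Bl(x,y)=\langle\beta(y),x\rangle\in\SK/R$. It is linear in $x$ and conjugate linear in $y$. On the chain level, if $fx=\partial c$ with $0\neq f\in R$, then
\begin{equation}\label{eq:linking}
\Bl(x,y)=f^{-1}(c\cdot y),
\end{equation}
where $c\cdot y\in R$ is the equivariant intersection number. If the coefficient system is defined on $M_K$, then $H_1(E_K;R)\to H_1(M_K;R)$ is onto, and it preserves $\Bl$ by \eqref{eq:linking}.

The following is a version of \cite[Theorem 4.4]{COT1} and \cite[Proposition 3.6]{CK}. Versions with more general coefficients are in \cite{CHL,Ch1}.

\begin{prop}\label{prop:isotropic}
Let $W$ be an $n$-cylinder over $K$, where $n\geq1$. Put $\pi=\pi_1(W)$ and $\Gamma=\pi/\pi_r^{(n)}$, and let $R=R_B$ for a normal subgroup $B\subset\Gamma$. If $x,y\in H_1(E_K;R)$ both vanish in $H_1(W;R)$, then $\Bl(x,y)=0$.
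\end{prop}

\begin{proof}
Lemma~\ref{lem:acyclic} applies to $W$ and to each boundary component. With duality it gives $H_i(W;\SK)=0$ for $i\neq2$. The classes $u_i,v_i$ map to $H_2(W;R)$ and have invertible intersection matrix there. By \eqref{eq:euler} they form a basis of $H_2(W;\SK)$.

Choose $w\in H_2(W,\partial W;R)$ whose boundary is the image of $y$. After subtracting an $R$-linear combination of the $u_i,v_i$, we may assume that its Poincar\'e dual $w^*\in H^2(W;R)$ vanishes on all of them. Then $w^*$ maps to zero in $H^2(W;\SK)$, so it is the Bockstein of some $\xi\in H^1(W;\SK/R)$. Up to sign, $w^*$ restricts on $E_K$ to the dual of $y$. Hence $\xi$ restricts to $\pm\beta(y)$. Since $x$ vanishes in $W$, we get $\Bl(x,y)=\pm\langle\xi,x\rangle=0$.
\end{proof}

\section{Obstructions from $\rho$-invariants}\label{sec:rho}

For a closed $3$-manifold $N$ and a homomorphism $\phi\colon\pi_1(N)\to\Gamma$, let $\rho(N,\phi)$ be the von Neumann $\rho$-invariant of Cheeger and Gromov. For a compact $4$-manifold over $\Gamma$, the sum of the $\rho$-invariants of the boundary components is the $L^2$-signature minus the ordinary signature. We use the same letter for a homomorphism and its restrictions.

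Call a group \emph{$p$-admissible} if it has a finite subnormal series whose factors are abelian and have no torsion of order prime to $p$. Such a group is amenable and lies in Strebel's class $D(\F_p)$ \cite[Lemma 6.8]{CO}. We use the following known results.

\begin{thm}\label{thm:rho}
\begin{itemize}
\item[(a)] \cite[Theorem 1.9]{Ch2} For every knot $L$ and every $\phi$ we have $|\rho(M_L,\phi)|\leq69713280\,\crs(L)$, where $\crs$ is the crossing number.
\item[(b)] \cite[Theorem 1.3]{Ch1} Let $V$ be an $(n.5)$-solution for $M_L$, and let $\Gamma$ be $p$-admissible with $\Gamma^{(n+1)}=1$. If $\phi\colon\pi_1(V)\to\Gamma$ sends the meridian to an element of infinite order, then $\rho(M_L,\phi)=0$.
\item[(c)] \cite{CO} If $Y$ is a homology cobordism from $N$ to $N'$ and $\phi$ maps $\pi_1(Y)$ to a $p$-admissible group, then $\rho(N,\phi)=\rho(N',\phi)$.
\item[(d)] \cite[Corollary 4.3]{CK} If $U$ is an $(n.5)$-cylinder from $M_L$ to $M_{L'}$ and $\phi$ maps $\pi_1(U)$ to a PTFA group $\Gamma$ with $\Gamma^{(n+1)}=1$, then $\rho(M_L,\phi)=\rho(M_{L'},\phi)$.
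\end{itemize}
\end{thm}

Let $\sigma_J$ be the Levine--Tristram signature function of a knot $J$. Write $\rho_q(J)$ for its average over the $q$-th roots of unity, and $\rho_\infty(J)$ for its average over the circle. Note that $\rho_1(J)=0$. If $\phi$ has cyclic image of order $q\leq\infty$, then $\rho(M_J,\phi)=\rho_q(J)$ \cite{COT2,CO}.

Let $\eta_1,\dots,\eta_m\subset E_L$ form a trivial link in $S^3$. To \emph{infect} $L$ along these \emph{axes} by knots $J_1,\dots,J_m$, replace a neighborhood of each $\eta_s$ by $E_{J_s}$, matching the meridian of $J_s$ with the longitude of $\eta_s$ and the longitude of $J_s$ with the meridian of $\eta_s$.

\begin{lem}[{cf.\ \cite[Proposition 3.2]{COT2}, \cite[Section 4]{Ch1}}]\label{lem:infection}
Let $L'$ be the result of such an infection, where $\eta_s\in G_L^{(n)}$, $n\geq1$, and each $J_s$ has Arf invariant zero. There is an $n$-cylinder $Z$ from $M_L$ to $M_{L'}$ such that, for every $\phi\colon\pi_1(Z)\to\Gamma$,
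\[
\rho(M_{L'},\phi)-\rho(M_L,\phi)=\sum_s\rho_{o(s)}(J_s),
\]
where $o(s)$ is the order of $\phi(\eta_s)$.
\end{lem}

\begin{proof}
Let $W_s$ be a $0$-solution for $M_{J_s}$ with fundamental group $\Z$. Form $Z$ by gluing the surgery solid torus in $\partial W_s$ to a neighborhood of $\eta_s\times\{1\}$ in $M_L\times[0,1]$, for each $s$. This is an $n$-cylinder by \cite[Proposition 5.11]{CK}. Each $W_s$ retracts up to homotopy onto its solid torus. So, with any coefficients, $H_2(Z)$ is the orthogonal sum of $H_2(M_L)$, on which the intersection form is zero, and the $H_2(W_s)$. The signature defect of $Z$ is therefore the sum of those of the $W_s$, and these are the $\rho_{o(s)}(J_s)$.
\end{proof}

\section{Main Theorem}\label{sec:main}

The following theorem supplies the axes. It extends \cite[Theorem 5.13]{CK} and its mod $p$ version in \cite{K3} to all knots that are not exceptional. It is proved in Section~\ref{sec:axes}.

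\begin{thm}\label{thm:axes}
Let $n$ and $K$ be as in Theorem~\ref{thm:main}. There are a finite set $S_n\subset G_K^{(n)}$ and an infinite set of primes $\SP$ with the following property. Let $W$ be an $n$-cylinder over $K$, with connected boundary if $K$ is toral and $n\geq2$. Let $k=\Q$, or $k=\F_p$ with $p\in\SP$. Put $\pi=\pi_1(W)$ and
\[
\Pi=\begin{cases}
\Ker\bigl(\pi^{(1)}\to H_1(\pi^{(1)};k)\bigr)&\text{if $K$ is toral and $n=2$,}\\
\pi_r^{(n)}&\text{otherwise.}
\end{cases}
\]
Then some element of $S_n$ has nonzero image in $H_1(\Pi;k)$.
\end{thm}

In all cases $\pi^{(n)}\subset\Pi$. For $k=\Q$ we always have $\Pi=\pi_r^{(n)}$, and the conclusion says that some element of $S_n$ lies outside $\pi_r^{(n+1)}$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
By \cite[Section 3]{CT}, any finite subset of $G_K^{(n)}$ is represented, up to conjugacy, by the boundaries of disjointly embedded capped gropes of height $n$ in $S^3$ that meet $K$ only in their caps. These curves bound disjoint discs near the capped gropes, so they form a trivial link. Let $\eta_1,\dots,\eta_m$ be such curves for $S_n$.

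Let $p_1<p_2<\cdots$ be the primes in $\SP$, and put $q_i=p_1\cdots p_{i-1}$ and $C=69713280\,\crs(K)$. Let $J$ be the trefoil with nonnegative signature function. Then $\rho_p(J)>0$ for every prime $p$, and $\rho_\infty(J)>0$. Let $J_0$ be the unknot. For $i\geq1$, let $J_i$ be the connected sum of an even number $N_i$ of copies of the $(q_i,1)$-cable of $J$. It has Arf invariant zero, and $\sigma_{J_i}(\omega)=N_i\sigma_J(\omega^{q_i})$ by Litherland's formula \cite{Lit}. Hence
\begin{equation}\label{eq:zero}
\rho_{p_i}(J_j)=0\qquad\text{for }j>i,
\end{equation}
while $\rho_{p_i}(J_i)=N_i\rho_{p_i}(J)$ and $\rho_\infty(J_i)=N_i\rho_\infty(J)$. Choose the $N_i$ inductively so that
\begin{equation}\label{eq:large}
\rho_{p_i}(J_i)>2C,\qquad\rho_\infty(J_i)>2C+m\rho_\infty(J_{i-1}).
\end{equation}
Let $K_i$ be the result of infecting $K$ by $J_i$ along every $\eta_s$.

\medskip\noindent{\bf Part (1).}
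We use two facts from \cite[Section 10]{CMP}. A knot with Arf invariant zero is joined to the unknot by a capped grope concordance of height $2$. If one infects by such a knot along an axis that bounds a capped grope of height $n$ with body disjoint from the seed knot, then the result is joined to the seed knot by a capped grope concordance of height $n+2$. The second fact is the product construction of \cite[Section 4]{ChK1}, which goes back to \cite{CT}. Both constructions are smooth. Since our capped gropes are disjoint, we may apply them to one axis at a time and stack the results.

\medskip\noindent{\bf Part (2).}
Suppose that a nontrivial finite sum
\[
L=\mathop{\#}_{j\geq i}a_j\bigl(K_j\#(-K)\bigr)
\]
has an $(n.5)$-solution $V$. We may assume that $a=a_i>0$. The knot $L$ is obtained from $L_0=\#_{j\geq i}\,a_j(K\#(-K))$ by infection along copies of the $\eta_s$, which lie in $G_{L_0}^{(n)}$, using the knots $\pm J_j$. Let $Z$ be the $n$-cylinder of Lemma~\ref{lem:infection}.

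Put $L_1=a(K\#(-K))$. The other summands of $L_0$ are slice, so there is a concordance from $L_0$ to $L_1$ that is a product on the summand $L_1$. Let $Y$ be the resulting homology cobordism from $M_{L_0}$ to $M_{L_1}$. With suitable orientations,
\[
W=V\cup_{M_L}Z\cup_{M_{L_0}}Y
\]
is an $n$-solution for $M_{L_1}$.

Put $p=p_i$ and $\pi=\pi_1(W)$, and let $\Pi$ be as in Theorem~\ref{thm:axes} for $k=\F_p$. Let $\phi$ be the projection of $\pi$ onto
\[
\Gamma=\pi/\Ker\bigl(\Pi\to H_1(\Pi;\F_p)\bigr).
\]
This group is $p$-admissible, satisfies $\Gamma^{(n+1)}=1$, and maps onto $H_1(W)$. By Theorem~\ref{thm:rho}(b) and (c),
\[
\rho(M_L,\phi)=0,\qquad\rho(M_{L_0},\phi)=\rho(M_{L_1},\phi).
\]

Every axis lies in $\Pi$, so its image in $\Gamma$ has order $1$ or $p$. By \eqref{eq:zero}, the axes infected by $\pm J_j$ with $j>i$ contribute nothing to the sum in Lemma~\ref{lem:infection}. The axes infected by $J_i$ lie in $a$ copies of $E_K$, and the product part of $Y$ carries each copy to a copy in $\partial W$. Theorem~\ref{thm:axes}, applied to each of these, shows that each copy contains an axis whose image has order $p$. Therefore
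\[
|\rho(M_{L_1},\phi)|\geq a\rho_p(J_i)>2aC.
\]
Since $\crs(L_1)\leq2a\crs(K)$, this contradicts Theorem~\ref{thm:rho}(a).

\medskip\noindent{\bf Part (3).}
Collapsing each copy of $E_{J_i}$ to a solid torus gives a degree one map $E_{K_i}\to E_K$ that is the identity on the boundary. As the axes lie in $G_K^{(n)}$, it induces an isomorphism of $(n+1)$-st derived quotients \cite[Theorem 8.1]{C}.

\medskip\noindent{\bf Part (4).}
The Seifert presentation of order $j$ given by a Seifert surface $\Sigma$ is the pair of push-off maps from $H_1(\Sigma)$ to $H_1(E_K\setminus\Sigma)$, with coefficients in $\Z[G_K^{(1)}/G_K^{(j+1)}]$ \cite[Definition 5.5]{CK}. The axes have linking number zero with $K$, so after adding tubes we can choose $\Sigma$ disjoint from them. It is then a Seifert surface for every $K_i$, and the map in Part (3) is the identity near it.

We now argue as in \cite{CK}. For $j\leq n-1$ the coefficient system is trivial on the solid tori around the axes and on the copies of $E_{J_i}$. The collapse $E_{J_i}\to S^1\times D^2$ is a homology equivalence and a homeomorphism on the boundary. By the Mayer--Vietoris sequence, the map between the complements of $\Sigma$ is an isomorphism on twisted homology. It commutes with both push-offs.

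\medskip\noindent{\bf Part (5).}
Suppose that $U$ is an $(n.5)$-cylinder between $M_{K_i}$ and $M_{K_j}$, where $i>j\geq0$. Attach to its two ends the cylinders of Lemma~\ref{lem:infection}. This gives an $n$-cylinder $W$ whose boundary consists of two copies of $M_K$. Put $\pi=\pi_1(W)$ and let $\phi$ be the projection onto $\pi/\pi_r^{(n+1)}$, a torsion-free group. By Theorem~\ref{thm:axes} with $k=\Q$, some axis on the side of $K_i$ has nontrivial image. Lemma~\ref{lem:infection} and Theorem~\ref{thm:rho}(a) give
\[
\rho(M_{K_i},\phi)\geq\rho_\infty(J_i)-C,\qquad\rho(M_{K_j},\phi)\leq m\rho_\infty(J_j)+C.
\]
The left sides are equal by Theorem~\ref{thm:rho}(d), which contradicts \eqref{eq:large}.

\medskip\noindent{\bf Part (6).}
Both $|s(K_i)|/2$ and $|\tau(K_i)|$ are at most the genus of $\Sigma$. As in \cite{CK}, pass to a subsequence of $K_1,K_2,\dots$ on which $s$ and $\tau$ are constant. This preserves (1)--(5).
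\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sharp}}]
The third derived quotient of $K$ determines $P_K/P_K^{(3)}$, which is obtained by killing the longitude.

(a) The second derived quotient determines $\Delta_K$. An epimorphism $P_K\to H=BS(1,2)$ has kernel $N\supset P_K^{(2)}$, so both it and the module $H_1(M_K;\Z H)=N/[N,N]$ are determined by the induced map on $P_K/P_K^{(3)}$. Now apply Theorem~\ref{thm:FT}.

(b) Since $\Delta_K$ is monic and quadratic, $H=P_K/P_K^{(2)}=\Z^2\rtimes\Z$ is the group of an orientable torus bundle $T$. Let $M_1,M_2,\dots$ be the zero surgeries on the given knots. These knots are toral, and each $M_i$ has a map to $T$ inducing an epimorphism with perfect kernel. The $H$-cover of $M_i$ is an open $3$-manifold with $H_1=0$. By Lemma~\ref{lem:fixed}(b) below, its second homology vanishes over every prime field, so it is acyclic. Thus $M_i\to T$ is a $\Z H$-homology equivalence, and has degree $\pm1$.

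Choose spin structures on the $M_i$. The map $\Omega_3^{\mathrm{Spin}}(T)\to H_3(T)$ has finite kernel, so after passing to a subsequence there are spin bordisms $W_i$ over $T$ from $M_1$ to $M_i$. By surgery we arrange that $W_i$ is connected and $\pi_1(W_i)=H$.

Each end of $W_i$ has acyclic preimage in the universal cover. So the $\Z H$-homology of $W_i$ relative to either end vanishes in degrees $0$ and $1$, and equals $\pi_2(W_i)$ in degree $2$. By duality the relative homology and cohomology vanish in degrees above $2$, with any coefficients. Hence $\pi_2(W_i)$ is finitely generated and stably free \cite[Lemma 2.3]{Wa}, and its intersection form is nonsingular. The spin structure gives a quadratic refinement, and so a class $\theta_i\in L_4(\Z H)$.

Since $H$ is poly-$\Z$, its Whitehead group vanishes and $L_4(\Z H)\cong L_4(\Z)\oplus H_2(T;\Z/2)$ \cite[Section 15B]{Wa}. A connected sum with $\pm K3$ changes $\theta_i$ by twice a generator of $L_4(\Z)$. We may therefore assume that the $\theta_i$ lie in a finite set, and choose $i\neq j$ with $\theta_i=\theta_j$.

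The manifold $W=-W_i\cup_{M_1}W_j$ has fundamental group $H$, and the form on $\pi_2(W)=\pi_2(W_i)\oplus\pi_2(W_j)$ represents $\theta_j-\theta_i=0$. After connected sums with $S^2\times S^2$, it has a hyperbolic basis of spherical classes. This basis projects to a basis of $H_2(W,M_i)$, which is the cokernel of $H_2(\partial W)\to H_2(W)$. So $W$ is an $h$-cylinder for every $h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Exceptional knots are slice, so (i) implies (ii) by Theorem~\ref{thm:sharp}(a). Clearly (ii) implies (iii). If (i) fails, then Theorem~\ref{thm:main} with $n\geq m-1$ shows that (iii) fails.
\end{proof}

\section{Metabelian covers in degree two}\label{sec:metabelian}

In this section $\deg\Delta_K=2$, and we drop the subscript $K$ from $G$, $P$ and $M$. Up to units, $\Delta_K=\alpha t^2-(2\alpha-1)t+\alpha$ for a nonzero integer $\alpha$.

A \emph{metabelian model} of $K$ is a quotient $H=G/N$ such that $G^{(2)}\subset N\subsetneq G^{(1)}$ and $A=G^{(1)}/N$ is torsion-free. Then $H=A\rtimes\langle t\rangle$ is a PTFA quotient of $P$, and $A=[H,H]$. Models correspond to the nonzero quotients of the rational Alexander module. Since $\Delta_K$ has no repeated root, there are at most three. They are of two kinds.
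\begin{itemize}
\item The group $A$ has rank two. Then $A$ is the whole Alexander module, which is $\Z$-torsion-free.
\item The group $A$ has rank one. Then $t$ acts by a rational root of $\Delta_K$. As $\Delta_K(1)=1$, this root is $(\frac{m+1}{m})^{\pm1}$ for some $m\geq1$, and $A\cong\Z[\frac1{m(m+1)}]$. The case $m=1$ is $H=BS(1,2)$.
\end{itemize}
In both cases $A$ is not cyclic. Fix a model $H$, let $\SK$ be the skew field of fractions of $kH$, and put $Q=\SK/kH$.

We will use the following computation. Let $A'\subset A$ be a subgroup, and let $\Lambda\cong\Z^e$ be a subgroup of $A'$. Since $kH$ is free over $kA'$, the group $H^i(\Lambda;kH)$ is zero for $i\neq e$ and is a free $k[A'/\Lambda]$-module for $i=e$. A free module over an infinite group has no nonzero invariants. So the Hochschild--Serre spectral sequence gives
\begin{equation}\label{eq:HS}
H^i(A';kH)=0\quad\text{for $i<e$, and also for $i=e$ if $A'/\Lambda$ is infinite.}
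\end{equation}

\begin{lem}\label{lem:fixed}
\begin{itemize}
\item[(a)] If a subgroup $A'\subset A$ is not cyclic, then $Q^{A'}=0$.
\item[(b)] $H_2(M;kH)=0$, and $H_1(M;\Z H)$ is $\Z$-torsion-free.
\end{itemize}
\end{lem}

\begin{proof}
(a) Either $A'$ contains $\Z^2$, or it contains $\Z$ with infinite index. So $H^1(A';kH)=0$ by \eqref{eq:HS}. Also $\SK^{A'}=0$, and the claim follows from the coefficient sequence.

(b) We have $H_2(M;kH)\cong H^1(M;kH)\cong H^0(M;Q)\subset Q^A=0$. Taking $k=\F_p$ shows that $H_1(M;\Z H)$ has no $p$-torsion.
\end{proof}

The next lemma is where $BS(1,2)$ differs from the other models.

\begin{lem}\label{lem:H1}
If $H$ is not $BS(1,2)$, then $H^1(H;Q)=0$.
\end{lem}

\begin{proof}
Suppose first that $A$ has rank two. Since $H^1(H;\SK)\subset H^1(M;\SK)=0$, it is enough to show that $H^2(H;kH)=0$. If $A\cong\Z^2$, this holds because $H$ is the group of a closed aspherical $3$-manifold. Otherwise $A$ contains $\Z^2$ with infinite index. Then $H^i(A;kH)=0$ for $i\leq2$ by \eqref{eq:HS}, and so $H^2(H;kH)=0$.

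Now suppose that $A$ has rank one and $m\geq2$. Let $\KK$ be the field of fractions of $kA$. Then $Q$ contains
\[
D=\bigoplus_{j\in\Z}D_j,\qquad D_j=\KK t^j/(kA)t^j.
\]
Each $D_j$ is $A$-invariant, and $tD_j=D_{j+1}$. An element of $Q$ fixed by some $a\in A\setminus\{1\}$ is represented in $(a-1)^{-1}kH$, and so lies in $D$.

Let $\gamma\colon H\to Q$ be a cocycle, so that $\gamma(gh)=\gamma(g)+g\gamma(h)$. Fix $a_0\in A\setminus\{1\}$. Since $a_0-1$ acts surjectively on $Q$, we may subtract a coboundary and assume that $\gamma(a_0)=0$. For each $h\in H$ there are nonzero integers $e,e'$ with $a_0^eh=ha_0^{e'}$. Applying $\gamma$ gives $a_0^e\gamma(h)=\gamma(h)$. So $\gamma$ takes values in $D$.

Write $\gamma_j$ for the component of $\gamma$ in $D_j$. Its restriction to $A$ is a cocycle. For $a\in A$ and $a'=tat^{-1}$, the relation $a't=ta$ gives
\begin{equation}\label{eq:shift}
\gamma_j(a')=t\gamma_{j-1}(a)+(1-a')\gamma_j(t).
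\end{equation}
Choose $b$ so that $\gamma_j(t)=0$ for $|j|>b$. Iterating \eqref{eq:shift}, we find for all $i\geq0$ that
\begin{align*}
\gamma_j(t^ia_0t^{-i})&=t^i\gamma_{j-i}(a_0)=0&&\text{if }j<-b,\\
t^i\gamma_j(t^{-i}a_0t^i)&=\gamma_{j+i}(a_0)=0&&\text{if }j>b.
\end{align*}
The sets $\{t^ia_0t^{-i}\}_{i\geq0}$ and $\{t^{-i}a_0t^i\}_{i\geq0}$ generate subgroups isomorphic, in some order, to $\Z[\frac1m]$ and $\Z[\frac1{m+1}]$. Since $m\geq2$, neither is cyclic. A cocycle on the abelian group $A$ that vanishes on a subgroup $A'$ takes values in $Q^{A'}$. By Lemma~\ref{lem:fixed}(a), therefore, $\gamma_j|_A=0$ for $|j|>b$.

Equation \eqref{eq:shift} also shows that $\gamma_j|_A$ is a coboundary whenever $\gamma_{j-1}|_A$ is. So $\gamma|_A$ is a finite sum of coboundaries. The restriction $H^1(H;Q)\to H^1(A;Q)$ is injective because $Q^A=0$. Hence $\gamma$ is a coboundary.
\end{proof}

The following proof uses an argument of Bieri and Strebel \cite{BS}.

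\begin{lem}\label{lem:tree}
If $H$ is not $BS(1,2)$ and $H_1(M;\Q H)=0$, then $K$ is toral.
\end{lem}

\begin{proof}
Let $\widehat\Sigma\subset M$ be a capped-off Seifert surface, and consider the graph dual to its preimage in the $H$-cover of $M$. This graph is a homotopy retract of the cover, so the hypothesis makes it a tree. The group $H$ acts on it with quotient a single loop. Thus $H$ is an HNN extension whose base $A_0\subset A$ is the image of $\pi_1(M\setminus\widehat\Sigma)$, a finitely generated group.

Since $H$ has no nonabelian free subgroup, the extension is ascending. So $A$ is an increasing union of conjugates of $A_0$, and $A_0$ is a lattice in $A\otimes\Q$ that is carried into itself by $t$ or by $t^{-1}$. The characteristic polynomial of that map has integer coefficients.

In rank one this forces $m=1$, which is excluded. In rank two the characteristic polynomial is $t^2-(2-\frac1\alpha)t+1$, so $\alpha=\pm1$ and $\Delta_K$ is $t^2-t+1$ or $t^2-3t+1$. In this case $H_1(M;\Z H)=P^{(2)}/P^{(3)}$. This group is torsion by hypothesis, and so is zero by Lemma~\ref{lem:fixed}(b).
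\end{proof}

\begin{lem}\label{lem:modp}
Let $f,g\in\Z H$ with $f\neq0$. If $g\in f\cdot\F_pH$ for infinitely many primes $p$, then $g\in f\cdot\Q H$.
\end{lem}

\begin{proof}
Discard the primes that divide a nonzero coefficient of $f$ or $g$. We claim that the solutions $z\in\F_pH$ of $fz=g$ are supported in a finite set independent of $p$.

First suppose that $uv=w$ in $\F_pA$, with $u\neq0$ and with $u,w$ supported in a given finite set. Decomposing along cosets shows that $v$ is supported in the free abelian group generated by this set. Comparing highest and lowest degrees in each variable then confines the support of $v$ to a finite set that depends only on the given one.

Now write $f=\sum f_jt^j$, $g=\sum g_jt^j$ and $z=\sum z_jt^j$, with coefficients in $\F_pA$. The range of exponents in $z$ is determined by those in $f$ and $g$. If $f_et^e$ is the top term of $f$, then
\[
f_e\,(t^ez_jt^{-e})=g_{e+j}-\sum_{i<e}f_i\,(t^iz_{e+j-i}t^{-i}).
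\]
The claim follows from the previous paragraph by descending induction on $j$.

So $fz=g$ is a fixed finite system of integer linear equations. It is solvable modulo infinitely many primes, and hence over $\Q$.
\end{proof}

Elements of $G^{(2)}$ lift to loops in the $H$-cover, and so define classes in $H_1(M;kH)$.

\begin{prop}\label{prop:metabelian}
Suppose that $K$ is neither exceptional nor toral, and let $H$ be a metabelian model. There are $x_H,y_H\in G^{(2)}$ such that, for $k=\Q$ and for all but finitely many $k=\F_p$,
\[
\Bl(x_H,y_H)\neq0\ \text{ in }\SK/kH\qquad\text{and}\qquad\dim_kH_1(M;kH)\geq2.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the form on $H_1(M;\Q H)$ is not zero.}
Suppose that $H$ is not $BS(1,2)$. By Lemma~\ref{lem:tree} there is a nonzero $y\in H_1(M;\Q H)$. As $M$ is closed, $\beta(y)\in H^1(M;Q)=H^1(P;Q)$ is nonzero. By Lemma~\ref{lem:H1} and the inflation--restriction sequence, it is nonzero on $\Ker(P\to H)$. That is, $\Bl(x,y)\neq0$ for some $x$.

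Suppose that $H=BS(1,2)$. Since $K$ is not exceptional, Theorem~\ref{thm:FT} gives $x,y\in H_1(M;\Z H)$ with $\Bl(x,y)\neq0$ in $\SK/\Z H$. By Lemma~\ref{lem:fixed}(b), the class $x$ is annihilated by some $f\in\Z H$ whose coefficients have greatest common divisor $1$. By \eqref{eq:linking}, $\Bl(x,y)$ is represented by $z=f^{-1}g$ with $g\in\Z H$, and $z\notin\Z H$. If $z$ were in $\Q H$, let $e>1$ be the least positive integer with $ez\in\Z H$, and let $p$ be a prime dividing $e$. Then $f\cdot ez=eg$ would exhibit zero divisors in $\F_pH$. So $z\notin\Q H$.

\emph{Step 2: the form is not zero on $G^{(2)}$.}
The vector space $H_1(M;\Q H)$ is spanned by classes of elements of $G^{(1)}$, and $a\in A$ acts by conjugation by an element of $G^{(1)}$. So for all $x$, the class $(a-1)x$ lies in the span of the classes of elements of $G^{(2)}$. If $\Bl$ vanished on that span, we would have
\[
(a-1)\Bl(x,y)(a'-1)=0\qquad\text{for all $x,y$ and all $a,a'\in A$.}
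\]
Since $Q^A=0$, this gives $\Bl(x,y)(a'-1)=0$ for all $a'$. Applying the involution and using $Q^A=0$ again gives $\Bl(x,y)=0$, contrary to Step 1. So there are $x_H,y_H\in G^{(2)}$ that pair nontrivially over $\Q$.

\emph{Step 3: reduction modulo $p$.}
Choose $0\neq f\in\Z H$ and an integral chain $c$ with $\partial c=fx_H$, and put $g=c\cdot y_H$. Then $g\notin f\cdot\Q H$. By Lemma~\ref{lem:modp}, for all but finitely many $p$ we have $f\neq0$ in $\F_pH$ and $g\notin f\cdot\F_pH$. By \eqref{eq:linking}, $\Bl(x_H,y_H)\neq0$ over these fields too.

Finally, if $H_1(M;kH)$ had dimension at most one, then $A=[H,H]$ would act trivially on it, and $\Bl$ would take values in $Q^A=0$.
\end{proof}

\section{Choosing the axes}\label{sec:axes}

We now prove Theorem~\ref{thm:axes}. We continue to drop the subscript $K$. Let $d=\deg\Delta_K>0$, and let $\ell\in G^{(2)}$ be the longitude. A subscript $\infty$ denotes an infinite cyclic cover.

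Let $\SP$ be the set of odd primes $p\equiv2\pmod{15}$ that do not divide the leading coefficient of $\Delta_K$. If Proposition~\ref{prop:metabelian} applies to $K$, remove also the finitely many primes that it excludes for some model. The set $\SP$ is infinite by Dirichlet's theorem. From now on $k=\Q$, or $k=\F_p$ with $p\in\SP$. Then
\begin{equation}\label{eq:classical}
H_1(E_\infty;k)\cong H_1(M_\infty;k)\cong k^d,\qquad H_2(E_\infty;k)=0.
\end{equation}
Neither $-3$ nor $5$ is a square in $k$, so $t^2-t+1$ and $t^2-3t+1$ are irreducible over $k$.

\begin{lem}\label{lem:first}
If $W$ is a $1$-cylinder over $K$, then $H_1(E_\infty;k)\to H_1(W_\infty;k)$ is not zero.
\end{lem}

\begin{proof}
The classical Blanchfield form over $k[t^{\pm1}]$ is nonsingular, and its underlying module is nonzero by \eqref{eq:classical}. Apply Proposition~\ref{prop:isotropic}.
\end{proof}

\begin{lem}\label{lem:longitude}
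Let $K$ be toral, and let $W$ be a $2$-cylinder over $K$ with connected boundary. Put $\pi=\pi_1(W)$ and $\Pi=\Ker(\pi^{(1)}\to H_1(\pi^{(1)};k))$. Then $\ell$ is nonzero in $H_1(\Pi;k)$.
\end{lem}

\begin{proof}
Put $V=H_1(W_\infty;k)$, which is finite dimensional by Lemma~\ref{lem:acyclic}. The $k[t^{\pm1}]$-module $H_1(M_\infty;k)=H_1(E_\infty;k)$ is simple, so it injects into $V$ by Lemma~\ref{lem:first}.

For any space, let $\theta\colon H_2(-;k)\to H_1(-;k)\otimes_kH_1(-;k)$ be the natural map dual to the cup product. Lift a Seifert surface $\Sigma$ to $E_\infty$, and cap it off to $\widehat\Sigma\subset M_\infty$. The class $[\widehat\Sigma]$ generates $H_2(M_\infty;k)$ and is fixed by $t$. By Milnor duality \cite{Mi} the cup product on $H^1(M_\infty;k)$ is nonsingular, so $\theta[\widehat\Sigma]\neq0$. Its image $\omega\in V\otimes V$ is therefore nonzero, and is fixed by the diagonal action of $t$.

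Let $I=\theta(H_2(W_\infty;k))\subset V\otimes V$. We claim that $\omega\notin I$. Let $W_\Pi$ be the cover corresponding to $\Pi$, and let $F\colon W_\infty\to K(\pi^{(1)}/\Pi,1)$ be the classifying map. It induces an isomorphism on $H_1(-;k)$, so $\theta$ factors through $F_*$. In particular $\theta$ kills every class that comes from $W_\Pi$. Since $\pi^{(2)}\subset\Pi$, this includes the images of the classes $u_i,v_i$ of Definition~\ref{def:cylinder}. These classes span $H_2(W;k)$, because $\partial W$ is connected. The Wang sequence
\[
H_2(W_\infty;k)\xrightarrow{\ t-1\ }H_2(W_\infty;k)\longrightarrow H_2(W;k)
\]
now shows that $(t-1)I=I$. As $I$ is finite dimensional, $t-1$ is injective on $I$, and the claim follows.

Suppose that $\ell$ vanishes in $H_1(\Pi;k)$. Then a lift of $\ell$ bounds a $k$-chain in $W_\Pi$. Let $c$ be the projection of this chain to $W_\infty$, and consider the cycle $\zeta=\Sigma-c$. Since $\ell\in\Pi$, the restriction of $F$ to $E_\infty$ extends over $M_\infty$. The difference $F_*[\widehat\Sigma]-F_*[\zeta]$ is represented by the images of $c$ and of the capping disc. This cycle lifts to a cycle in the contractible universal cover of $K(\pi^{(1)}/\Pi,1)$, so the difference is zero. Hence $\omega=\theta[\zeta]\in I$, a contradiction.
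\end{proof}

Fix a finite generating set $\mathcal X$ of $G$. The next lemma passes from one term of the derived series to the next.

\begin{lem}\label{lem:affine}
Let $W$ be an $n$-cylinder over $K$, where $n\geq2$. Put $\pi=\pi_1(W)$ and $\Gamma=\pi/\pi_r^{(n)}$, and let $B\subset\Gamma$ be a normal subgroup. Suppose that $\eta\in G^{(n-1)}$ maps to a nontrivial element of $B$, and that the Blanchfield form on $H_1(E;R_B)$ is not zero. Then for some $x\in\mathcal X$, the element $[\eta,x\eta x^{-1}]\in G^{(n)}$ is nonzero in $H_1(\pi_r^{(n)};k)$.
\end{lem}

\begin{proof}
Put $R=R_B$ and $U=H_1(W,*;R)$, where $*\in E$ is the base point. Each $g\in G$ defines a class $\delta(g)\in U$, and $\delta(gh)=\delta(g)+g\delta(h)$. So $G$ acts on $U$ by the affine maps
\[
g\star u=gu+\delta(g).
\]
If $g\in G^{(n)}$ vanishes in $H_1(\pi_r^{(n)};k)=H_1(W;k\Gamma)$, then $g$ acts as the identity. Since $1-\eta$ is a unit of $R$, the element $\eta$ has exactly one fixed point $u_0$.

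Suppose that the conclusion fails, and let $x\in\mathcal X$. Then the actions of $\eta$ and $x\eta x^{-1}$ commute, so $x\eta x^{-1}$ fixes $u_0$. Its only fixed point is $x\star u_0$, so $x\star u_0=u_0$. Thus $\delta(x)=(1-x)u_0$ for all $x\in\mathcal X$.

Every class in $H_1(E;R)$ is represented by an $R$-linear combination of the loops $x\in\mathcal X$ whose coefficients satisfy $\sum r_x(x-1)=0$. Its image in $U$ is $\sum r_x(1-x)u_0=0$. Since $H_1(W;R)$ injects into $U$, the map $H_1(E;R)\to H_1(W;R)$ is zero. By Proposition~\ref{prop:isotropic} the Blanchfield form vanishes, contrary to the hypothesis.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:axes}}]
Let $S_1\subset G^{(1)}$ be a finite set that generates the Alexander module. If $d=2$, put $S_2=\{\ell\}$ when $K$ is toral, and otherwise let $S_2$ consist of the elements $x_H,y_H$ of Proposition~\ref{prop:metabelian}, for all metabelian models $H$. In all remaining cases put
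\[
S_n=\bigl\{[\eta,x\eta x^{-1}]\ \big|\ \eta\in S_{n-1},\ x\in\mathcal X\bigr\}.
\]
These are finite subsets of $G^{(n)}$, and they do not depend on $W$ or $k$. We argue by induction on $n$, writing $\Gamma=\pi/\pi_r^{(n)}$. The case $n=1$ is Lemma~\ref{lem:first}.

Suppose that $n=2$ and $d=2$. If $K$ is toral, apply Lemma~\ref{lem:longitude}. Otherwise, let $H$ be the image of $G$ in $\Gamma$. The image of $G^{(1)}$ lies in the torsion-free abelian group $\pi^{(1)}/\pi_r^{(2)}$, and it is nontrivial by Lemma~\ref{lem:first} over $\Q$. So $H$ is a metabelian model, and $\Bl(x_H,y_H)\neq0$ on $H_1(E;kH)$. For $f\in kH$, decomposing $k\Gamma$ along the cosets of $H$ shows that $(f\cdot k\Gamma)\cap kH=f\cdot kH$. By \eqref{eq:linking}, then, $\Bl(x_H,y_H)\neq0$ over $k\Gamma$ as well. Proposition~\ref{prop:isotropic} shows that $x_H$ or $y_H$ is nonzero in $H_1(W;k\Gamma)=H_1(\pi_r^{(2)};k)$.

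Now suppose that $n\geq3$, or that $n=2$ and $d>2$. Since $W$ is an $(n-1)$-cylinder, the inductive hypothesis over $\Q$ gives an element $\eta\in S_{n-1}$ that is nontrivial in $\Gamma$. We choose a manifold $X\in\{E,M\}$ and a normal subgroup $B\subset\Gamma$ containing the image of $\eta$, such that $H_1(X;R_B)\neq0$.

\medskip\noindent{\bf Case 1:} $\ell\neq1$ in $\Gamma$. By Lemma~\ref{lem:longitude} over $\Q$, this is always so when $K$ is toral. Take $X=E$ and $B=\Gamma^{(1)}$. By \eqref{eq:classical} and Lemma~\ref{lem:rank}, $H_1(E;R_B)$ has dimension at least $d-1>0$ over $\KK_B$.

\medskip\noindent{\bf Case 2:} $\ell=1$ in $\Gamma$ and $d>2$. The coefficient system extends over $M$. Take $X=M$ and $B=\Gamma^{(1)}$. Again $H_1(E;R_B)$ has dimension at least $d-1$. Up to homotopy, $M_\infty$ is obtained from $E_\infty$ by attaching one $2$-cell. So $H_1(M;R_B)$ has dimension at least $d-2>0$.

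\medskip\noindent{\bf Case 3:} $\ell=1$ in $\Gamma$ and $d=2$. Then $n\geq3$ and $K$ is not toral. Take $X=M$ and $B=\pi_r^{(2)}/\pi_r^{(n)}$, which contains the image of $\eta$ because $\eta\in G^{(2)}$. As above, the image $H$ of $G$ in $\Gamma/B$ is a metabelian model. The $H$-cover of $M$ is an open $3$-manifold, so it is homotopy equivalent to a $2$-complex. Its second homology over $k$ vanishes by Lemma~\ref{lem:fixed}(b), and its first homology has dimension at least two by Proposition~\ref{prop:metabelian}. By Lemma~\ref{lem:rank}, $H_1(M;R_B)\neq0$.

\medskip
Put $R=R_B$. In Case 1 the element $\ell-1$ is a unit of $R$, so the torus $\partial E$ is $R$-acyclic. In the other cases $X$ is closed. So the map $\beta$ of \eqref{eq:beta} is always bijective. Since $\eta-1$ is a unit of $R$, we also have $H_0(X;R)=0$. Thus $C_1(X;R)\to C_0(X;R)$ is a split surjection, and evaluation gives an isomorphism
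\[
H^1(X;\SK/R)\cong\Hom_R\bigl(H_1(X;R),\SK/R\bigr).
\]
Hence for each nonzero $y\in H_1(X;R)$ the homomorphism $\Bl(-,y)$ is nonzero. So the Blanchfield form on $H_1(X;R)$ is not zero. The same then holds for $H_1(E;R)$, which maps onto $H_1(X;R)$ preserving the form. By Lemma~\ref{lem:affine}, some element of $S_n$ is nonzero in $H_1(\pi_r^{(n)};k)$.
\end{proof}

\begin{thebibliography}{COT2}

\bibitem[BS]{BS} R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

\bibitem[Ch1]{Ch1} J.~C.~Cha, \emph{Amenable $L^2$-theoretic methods and knot concordance}, Int. Math. Res. Not. (2014), no.~17, 4768--4803.

\bibitem[Ch2]{Ch2} J.~C.~Cha, \emph{A topological approach to Cheeger--Gromov universal bounds for von Neumann $\rho$-invariants}, Comm. Pure Appl. Math. \textbf{69} (2016), 1154--1209.

\bibitem[CFP]{CFP} J.~C.~Cha, S.~Friedl and M.~Powell, \emph{Concordance of links with identical Alexander invariants}, Bull. Lond. Math. Soc. \textbf{46} (2014), 629--642.

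\bibitem[ChK1]{ChK1} J.~C.~Cha and T.~Kim, \emph{Unknotted gropes, Whitney towers, and doubly slicing knots}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1612.02226.

\bibitem[ChK2]{ChK2} J.~C.~Cha and T.~Kim, \emph{Iterated satellite operators on the knot concordance group}, arXiv:2402.04629.

\bibitem[CMP]{CMP} J.~C.~Cha, A.~N.~Miller and M.~Powell, \emph{Two-solvable and two-bipolar knots with large four-genera}, Math. Res. Lett. \textbf{28} (2021); arXiv:1901.02060.

\bibitem[CO]{CO} J.~C.~Cha and K.~E.~Orr, \emph{$L^2$-signatures, homology localization, and amenable groups}, Comm. Pure Appl. Math. \textbf{65} (2012), 790--832.

\bibitem[C]{C} T.~D.~Cochran, \emph{Noncommutative knot theory}, Algebr. Geom. Topol. \textbf{4} (2004), 347--398.

\bibitem[CHL]{CHL} T.~D.~Cochran, S.~Harvey and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

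\bibitem[CK]{CK} T.~D.~Cochran and T.~Kim, \emph{Higher-order Alexander invariants and filtrations of the knot concordance group}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1407--1441. Statement numbers refer to arXiv:math/0411641.

\bibitem[COT1]{COT1} T.~D.~Cochran, K.~E.~Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem[COT2]{COT2} T.~D.~Cochran, K.~E.~Orr and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem[CT]{CT} T.~D.~Cochran and P.~Teichner, \emph{Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007), 337--379.

\bibitem[FQ]{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[FT]{FT} S.~Friedl and P.~Teichner, \emph{New topologically slice knots}, Geom. Topol. \textbf{9} (2005), 2129--2158; with erratum, arXiv:math/0505233.

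\bibitem[K1]{K1} T.~Kim, \emph{An infinite family of non-concordant knots having the same Seifert form}, Comment. Math. Helv. \textbf{80} (2005); arXiv:math/0402425.

\bibitem[K2]{K2} T.~Kim, \emph{Knots having the same Seifert form and primary decomposition of knot concordance}, arXiv:1708.05962.

\bibitem[K3]{K3} T.~Kim, \emph{Amenable signatures, algebraic solutions, and filtrations of the knot concordance group}, Algebr. Geom. Topol. \textbf{20} (2020); arXiv:1606.06807.

\bibitem[Le]{Le} C.~Leidy, \emph{Higher-order linking forms for knots}, Comment. Math. Helv. \textbf{81} (2006), 755--781.

\bibitem[Lit]{Lit} R.~A.~Litherland, \emph{Signatures of iterated torus knots}, Topology of low-dimensional manifolds, Lecture Notes in Math. \textbf{722}, Springer, 1979, 71--84.

\bibitem[Li]{Li} C.~Livingston, \emph{Seifert forms and concordance}, Geom. Topol. \textbf{6} (2002), 403--408.

\bibitem[Mi]{Mi} J.~W.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

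\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem[Ra]{Ra} J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

\bibitem[Str]{Str} R.~Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

\bibitem[Wa]{Wa} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, second edition, American Mathematical Society, 1999.

\end{thebibliography}
\end{document}
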